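# A short proof of Gillespie's characterization of external orders, with one hypothesis fewer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillespie proved that a finite lattice is the external order of an ordered matroid if and only if it is meet-distributive and supersolvable and its number of lower covers is an increasing submodular function. We give a short proof from the definitions. It uses no antimatroids, rooted circuits, edge labellings or results on convex geometries. It also shows that meet-distributivity follows from the other three conditions, none of which can be dropped.

## 1. Introduction

### Definitions

All lattices are finite. For an element $x$ of a lattice $L$, the *covering rank* $\rho(x)$ is the number of lower covers of $x$. The function $\rho$ is *increasing* if $x\le y$ implies $\rho(x)\le\rho(y)$. It is *submodular* if $\rho(x\vee y)+\rho(x\wedge y)\le\rho(x)+\rho(y)$ for all $x,y$. An element $x$ is *join-irreducible* if $\rho(x)=1$. Every element is the join of the join-irreducibles below it.

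The lattice $L$ is *meet-distributive* if, for each $x$ other than the bottom, the interval from the meet of the lower covers of $x$ up to $x$ is Boolean. It is *supersolvable* [16] if it has an *M-chain*: a maximal chain which, together with any other chain, generates a distributive sublattice.

Write $[i]=\{1,\dots,i\}$, with $[0]=\emptyset$. For $A\subseteq[n]$, put $A_{>e}=\{a\in A:a>e\}$, $A+e=A\cup\{e\}$ and $A-e=A\setminus\{e\}$.

An *ordered matroid* is a matroid $M$ on $[n]$, with loops allowed. We need only the following basic facts [15, Chapter 1].

- Matroid rank functions are exactly the increasing, submodular, integer-valued set functions $r$ with $0\le r(A)\le|A|$.
- The map $\operatorname{cl}(B)=\{e:r(B+e)=r(B)\}$ is a closure operator.
- For $e\notin B$, we have $e\in\operatorname{cl}(B)$ if and only if $B+e$ contains a circuit through $e$.

An element $e\notin A$ is *externally active* for $A$ if it is the least element of a circuit contained in $A+e$. Adjoining all such elements to $A$ therefore gives the set

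$$\sigma_M(A)=A\cup\{e: e\in\operatorname{cl}(A_{>e})\}.\tag{1}$$

The *external order* $\operatorname{Ext}(M)$ consists of the independent sets of $M$, with $I\le J$ when $\sigma_M(I)\subseteq\sigma_M(J)$.

### The result

**Theorem.** *For a finite lattice $L$, the following are equivalent.*

- **(i)** *$L$ is isomorphic to $\operatorname{Ext}(M)$ for some ordered matroid $M$.*
- **(ii)** *$L$ is meet-distributive and supersolvable, and $\rho$ is increasing and submodular.*
- **(iii)** *$L$ is supersolvable, and $\rho$ is increasing and submodular.*

### Previous work

Las Vergnas [12] studied the external order on bases and showed that $\sigma_M$ is a closure operator. Gillespie extended the order to independent sets and proved (i)⇔(ii) [11, Theorem 2]. I know of no other proof of this equivalence. Gillespie's proof relies on:

- Edelman's representation of meet-distributive lattices by convex geometries [8], and several characterizations of convex geometries (see [9]);
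- the theory of traces and rooted circuits of antimatroids [5];
- Armstrong's characterization of supersolvable antimatroids [2], whose proof uses McNamara's characterization of supersolvability by EL-labellings [14].

It then compares $\operatorname{cl}$ with other closure operators having the same independent sets, characterizes the convex geometries whose independent sets form a matroid, characterizes supersolvable antimatroids by their rooted circuits, and computes the rooted circuits for $\sigma_M$ [11, Lemma 26, Theorems 27 and 31, Lemma 32].

Later work gives other descriptions of supersolvability, for lattices (Foldes and Woodroofe [10]) and for convex geometries (Backman and Danner [3], Ma [13]). These bear on the supersolvability step only.

### What is new

1. **A direct proof.** None of the results just listed is assumed. Both directions follow from one elementary lemma. The lemma shows that the closure operator can be read off from the covering rank, which removes the need to compare independent sets or rooted circuits.
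2. **A stronger statement.** Condition (iii) is new: meet-distributivity is redundant. A count of lower covers takes the place of both that hypothesis and Edelman's theorem. A related known fact, which we do not use, is that supersolvable join-semidistributive lattices are meet-distributive (see Adaricheva [1]).

Several ingredients have precedents. Condition $(*)$ below is a form of Armstrong's axiom [2]. Compare the closure-operator description in [3] and the use of closed unions in [13]. The argument for supersolvability is a version for sets of Birkhoff's argument on two chains [4, pp. 65–66]. The greedy description of extreme points and the verification of the rank axioms follow [11].

Sections 2–4 contain the whole proof, since (ii)⇒(iii) is trivial. Section 5 shows that (iii) is irredundant and recovers the other two headline theorems of [11].

## 2. A lemma on closure operators

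The closed sets of a closure operator $\sigma$ form a lattice, with meet $K\cap K'$ and join $\sigma(K\cup K')$. The set of *extreme points* of $A$ is $\operatorname{ex}(A)=\{e\in A:e\notin\sigma(A-e)\}$.

**Lemma.** *Let $\sigma$ be a closure operator on $[n]$ such that*

$$K\cup[i]\text{ is closed whenever }K\text{ is closed and }0\le i\le n.\tag{$*$}$$

**(a)** *For $e\notin A$, we have $e\in\sigma(A)$ if and only if $e\in\sigma(A_{>e})$. Consequently,*

$$\operatorname{ex}(A)=\{e\in A:e\notin\sigma(A_{>e})\}.\tag{2}$$

**(b)** *The lower covers of $\sigma(A)$ are exactly the sets $\sigma(A)-e$ with $e\in\operatorname{ex}(A)$.*

**(c)** *The lattice of closed sets is meet-distributive and supersolvable.*

*Proof.* (a) The closed set $\sigma(A_{>e})\cup[e-1]$ contains $A$, so it contains $\sigma(A)$. This gives one implication, and monotonicity gives the other. For (2), apply the equivalence to $A-e$.

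(b) Let $K'$ be a lower cover of $K=\sigma(A)$, and let $e=\max(K\setminus K')$. The set

$$K-e=K\cap\bigl(K'\cup[e-1]\bigr)$$

is closed and contains $K'$, so $K'=K-e$. This closed set contains $A-e$ but not $A$. Hence $e\in\operatorname{ex}(A)$.

Conversely, let $e\in\operatorname{ex}(A)$. Then $\sigma(A-e)$ is a proper subset of $K$, so it lies in a lower cover of $K$. We have just seen that this cover is $K-f$ for some $f\in A$. Since $A-e\subseteq K-f$, we get $f=e$.

(c) Let $K$ be closed. By (b), intersecting lower covers of $K$ shows that every set between $K\setminus\operatorname{ex}(K)$ and $K$ is closed. This gives meet-distributivity.

The closed sets $\sigma(\emptyset)\cup[i]$ run from bottom to top, gaining at most one element at each step. So they form a maximal chain. Let $\mathcal C$ be any chain of closed sets, where we may assume $\sigma(\emptyset)\in\mathcal C$. The closed sets

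$$K\cup[i]\qquad(K\in\mathcal C,\ 0\le i\le n)$$

include both chains, and the union of two of them is again one of them. By the distributive law for sets, the family of all their intersections is stable under both $\cup$ and $\cap$. Its members are closed sets, so it is a distributive sublattice containing both chains. ∎

## 3. From matroids to lattices: (i)⇒(ii)

Let $M$ be an ordered matroid with rank function $r$, and put $\sigma=\sigma_M$.

**The Lemma applies.** By (1), $\sigma$ is extensive and monotone, and $A_{>e}\subseteq\sigma(A)_{>e}\subseteq\operatorname{cl}(A_{>e})$. Thus $\operatorname{cl}(\sigma(A)_{>e})=\operatorname{cl}(A_{>e})$ for all $e$, so $\sigma$ is idempotent. Condition $(*)$ holds because $(K\cup[i])_{>e}=K_{>e}$ for every $e\notin K\cup[i]$.

Hence the lattice $\mathcal K$ of closed sets is meet-distributive and supersolvable.

**The covering rank is the matroid rank.** By (1) and (2),

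$$\operatorname{ex}(A)=\{e\in A:e\notin\operatorname{cl}(A_{>e})\}.\tag{3}$$

These are the elements at which the rank rises when $A$ is scanned in decreasing order, so there are $r(A)$ of them. They contain no circuit, as its least element would violate (3). Thus $\operatorname{ex}(A)$ is a basis of $A$, and part (b) gives $\rho(\sigma(A))=r(A)$. So $\rho$ is increasing, and for closed sets $K,K'$,

$$\rho(K\vee K')+\rho(K\wedge K')=r(K\cup K')+r(K\cap K')\le r(K)+r(K')=\rho(K)+\rho(K').$$

**The lattice $\mathcal K$ is the external order.** An independent set $I$ equals $\operatorname{ex}(I)$, so by (b) it can be recovered from the lower covers of $\sigma(I)$. Also by (b), the independent set $\operatorname{ex}(A)$ lies in no lower cover of $\sigma(A)$, so

$$\sigma(\operatorname{ex}(A))=\sigma(A).\tag{4}$$

Therefore $I\mapsto\sigma(I)$ is a bijection from the independent sets onto $\mathcal K$. By the definition of the external order, it is an isomorphism $\operatorname{Ext}(M)\cong\mathcal K$. ∎

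## 4. From lattices to matroids: (iii)⇒(i)

Assume (iii), and let $m_0<m_1<\dots<m_n$ be an M-chain of $L$. Say that $z$ has *level* $i$ if $z\le m_i$ and $z\not\le m_{i-1}$. Every element other than the bottom has a unique level in $[n]$.

**Step 1. Each level contains exactly one join-irreducible.**

Fix $i\in[n]$ and put $m=m_{i-1}$. Level $i$ contains at least one join-irreducible, because $m_i$ is a join of join-irreducibles.

If $z$ has level $i$, then $z\wedge m$ is a lower cover of $z$. Indeed, $z\wedge m<z$. If $z\wedge m<w\le z$, then $w$ has level $i$, so $w\vee m=m_i$. Distributivity for the M-chain and the chain $\{w,z\}$ then gives

$$z=z\wedge(w\vee m)=w\vee(z\wedge m)=w.$$

Now suppose that $a$ and $b$ are distinct join-irreducibles of level $i$. If they are comparable, say $a<b$, then $b$ has a lower cover $y\ge a$ as well as the lower cover $b\wedge m\not\ge a$. This contradicts $\rho(b)=1$.

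If they are incomparable, then $z=a\vee b$ has level $i$ and has lower covers $y_a\ge a$, $y_b\ge b$ and $z\wedge m$. These three are distinct, since no lower cover of $z$ is above both $a$ and $b$, and $z\wedge m$ is above neither. Submodularity gives the contradiction

$$3\le\rho(a\vee b)\le\rho(a)+\rho(b)=2.$$

**Step 2. $L$ is the lattice of closed sets of an operator satisfying $(*)$.**

Let $j_i$ be the join-irreducible of level $i$, and put $S(x)=\{i:j_i\le x\}$. The map $S$ is an order embedding, it takes meets to intersections, and $S(m_i)=[i]$. So the sets $S(x)$ are the closed sets of a closure operator $\sigma$ on $[n]$, and they form a lattice isomorphic to $L$.

To prove $(*)$, we show that $S(x)\cup[i]=S(x\vee m_i)$. The inclusion $\subseteq$ is clear. Let $e\notin S(x)\cup[i]$. Then $S(x\wedge m_e)\subseteq[e-1]$, so $x\wedge m_e\le m_{e-1}$. Since $i<e$, distributivity for the M-chain and $\{x\}$ gives

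$$(x\vee m_i)\wedge m_e=(x\wedge m_e)\vee m_i\le m_{e-1}.$$

As $j_e$ has level $e$, it follows that $e\notin S(x\vee m_i)$.

**Step 3. This operator is $\sigma_M$ for a matroid $M$.**

Identify $L$ with the lattice of closed sets, and define

$$r(A)=\rho(\sigma(A))=|\operatorname{ex}(A)|,$$

where the second equality is part (b) of the Lemma. Then $0\le r(A)\le|A|$, and $r$ is increasing. Since $\sigma(A\cup B)=\sigma(A)\vee\sigma(B)$ and $\sigma(A\cap B)\subseteq\sigma(A)\wedge\sigma(B)$, the hypotheses on $\rho$ give

$$r(A\cup B)+r(A\cap B)\le\rho(\sigma(A)\vee\sigma(B))+\rho(\sigma(A)\wedge\sigma(B))\le r(A)+r(B).$$

So $r$ is the rank function of a matroid $M$ on $[n]$.

Let $e\notin A$. By (2), adjoining $e$ to $A_{>e}$ does not change which of the old elements are extreme, and $e$ itself is extreme exactly when $e\notin\sigma(A_{>e})$. Together with part (a) and (1), this gives

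$$e\in\sigma(A)\iff e\in\sigma(A_{>e})\iff r(A_{>e}+e)=r(A_{>e})\iff e\in\sigma_M(A).$$

Thus $\sigma=\sigma_M$. By the last paragraph of Section 3, $L\cong\operatorname{Ext}(M)$. This completes the proof of the Theorem. ∎

## 5. Complements

### No condition in (iii) can be dropped

Each of the following five-element lattices satisfies two of the three conditions and is not an external order.

- **The pentagon.** Here $\rho$ is $0$ at the bottom, $2$ at the top and $1$ elsewhere, so it is increasing and submodular. The pentagon is not meet-distributive, so it is not an external order.
- **The Boolean lattice $2^{[2]}$ with a new top.** This is distributive, hence supersolvable. Its only incomparable pair satisfies the submodular inequality, which reads $2+0\le1+1$. But $\rho$ drops from $2$ to $1$ at the top.
- **The Boolean lattice $2^{[2]}$ with a new bottom.** This is distributive and $\rho$ is increasing. Submodularity fails, since $2+1>1+1$.

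### Theorems 1 and 3 of Gillespie's paper

These follow at once from the same argument. The partition in the second statement below is originally due to Dawson [7].

Recall that Crapo's partition [6] of $2^{[n]}$ has one block $[\operatorname{IP}(B),\sigma_M(B)]$ for each basis $B$, where $\operatorname{IP}(B)$ is the set of internally passive elements of $B$. We use only that each block is an interval whose top is closed.

**Corollary.** *Let $M$ be an ordered matroid and $\sigma=\sigma_M$.*

1. *The closure operator $\sigma$ is anti-exchange: if $K$ is closed and $e,f\notin K$ are distinct, then $e\in\sigma(K+f)$ and $f\in\sigma(K+e)$ cannot both hold. Moreover, $\operatorname{ex}(A)$ is the lexicographically greatest basis of $A$.*
2. *The intervals $[I,\sigma(I)]$, for $I$ independent, partition $2^{[n]}$ and refine Crapo's partition.*

*Proof.* 1. By part (a) of the Lemma, $e\in\sigma(K+f)$ forces $f>e$. Likewise $f\in\sigma(K+e)$ forces $e>f$. Next, by (3), every basis $B$ of $A$ satisfies

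$$|B_{>t}|\le r(A_{>t})=|\operatorname{ex}(A)_{>t}|\qquad(0\le t\le n).$$

So for every $k$, the $k$-th largest element of $\operatorname{ex}(A)$ is at least the $k$-th largest element of $B$.

2. By (4), each set $A$ lies in the interval with $I=\operatorname{ex}(A)$. Conversely, suppose $I\subseteq A\subseteq\sigma(I)$ with $I$ independent. Then $\sigma(I)=\sigma(A)$, so part (b) gives $I=\operatorname{ex}(I)=\operatorname{ex}(A)$. Finally, the block of Crapo's partition containing $I$ has a closed top, so it contains all of $[I,\sigma(I)]$. ∎

## References

1. K. Adaricheva, *Optimum basis of finite convex geometry*, arXiv:1205.3236.
2. D. Armstrong, *The sorting order on a Coxeter group*, J. Combin. Theory Ser. A 116 (2009), 1285–1305.
3. S. Backman and R. Danner, *Convex geometry of building sets*, arXiv:2403.05514.
4. G. Birkhoff, *Lattice Theory*, 3rd ed., American Mathematical Society, 1967.
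5. A. Björner and G. M. Ziegler, *Introduction to greedoids*, in Matroid Applications, Cambridge University Press, 1992.
6. H. H. Crapo, *The Tutte polynomial*, Aequationes Math. 3 (1969), 211–229.
7. J. E. Dawson, *A collection of sets related to the Tutte polynomial of a matroid*, in Graph Theory Singapore 1983, Springer, 1984, 193–204.
8. P. H. Edelman, *Meet-distributive lattices and the anti-exchange closure*, Algebra Universalis 10 (1980), 290–299.
9. P. H. Edelman and R. E. Jamison, *The theory of convex geometries*, Geom. Dedicata 19 (1985), 247–270.
10. S. Foldes and R. Woodroofe, *A modular characterization of supersolvable lattices*, arXiv:2011.11657.
11. B. R. Gillespie, *Convexity in ordered matroids and the generalized external order*, Electron. J. Combin. 27(3) (2020), P3.41; arXiv:1712.04080.
12. M. Las Vergnas, *Active orders for matroid bases*, European J. Combin. 22 (2001), 709–721.
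13. Y. Ma, *Convex geometries via Hopf monoids: combinatorial invariants, reciprocity, and supersolvability*, arXiv:2506.00380.
14. P. McNamara, *EL-labelings, supersolvability and 0-Hecke algebra actions on posets*, J. Combin. Theory Ser. A 101 (2003), 69–89.
15. J. G. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
16. R. P. Stanley, *Supersolvable lattices*, Algebra Universalis 2 (1972), 197–217.
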